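\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{An exponential map for multiplicative free convolution}
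\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the logarithm turns multiplicative free convolution on $(0,\infty)$ into additive free convolution with amalgamation over $L^\infty[0,1]$. Every probability measure on $(0,\infty)$ is the law of $e^h$ for a canonical self-adjoint operator $h$, whose operator-valued free cumulants are the divided differences of minus the logarithm of the $S$-transform. No moments are assumed. Every positive multiplicative free L\'evy process thus has the marginals of the exponential of an additive one, and the Haagerup--M\"oller theorem becomes an ordinary law of large numbers. The matrices behind the construction also give a model for fractional multiplicative powers, a sharp entropy power inequality for multiplicative free convolution, and monotonicity of entropy along its powers.
\end{abstract}

\tableofcontents

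\section{Introduction}

\subsection{Background}

For independent positive random variables, the logarithm reduces every question about products to a question about sums. For free random variables this fails: the law of the logarithm under $\mu\boxtimes\nu$ is in general not the additive free convolution of the laws of the logarithms. Even the variance of the logarithm is not additive \cite{HM13}. The theory of $\boxtimes$ has therefore been developed alongside that of $\boxplus$, with its own proofs of the L\'evy--Khintchine formula \cite{BV93}, of the existence of fractional powers \cite{BB05} and of the limit theorems for triangular arrays \cite{BW08}.

The two theories differ most at large time. By results of Tucci \cite{Tuc10} and of Haagerup and M\"oller \cite{HM13}, if $X_t$ has law $\mu^{\boxtimes t}$, then $X_t^{1/t}$ converges in law to a limit which determines $\mu$. This limit is a constant only when $\mu$ is a point mass.

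Arizmendi and Hasebe \cite{AH18} studied multiplicative free L\'evy processes at both ends of the time axis. On the unit circle they could pass to additive processes through the exponential map of Anshelevich and Arizmendi \cite{AA17}; see also \cite{Ceb16}. They pointed out that the half-line has no such tool. Their computations nevertheless produced exponentials of \emph{additive} free stable laws, the Dykema--Haagerup distribution among them.

Two other facts suggest a hidden additive structure. Haagerup and M\"oller found that one part of the variance of the logarithm is additive after all. Auer and Voit \cite{AV24} found that the logarithm of the positive free multiplicative Brownian motion has the law of a semicircular element plus a free uniform one. The purpose of this paper is to identify that structure for all probability measures on $(0,\infty)$.

\subsection{Main results}

Put $\cD=L^\infty[0,1]$ and
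\[
q_\mu(p)=-\log S_\mu(p-1),\qquad 0<p<1,
\]
where $S_\mu$ is the $S$-transform. Divided differences are written $q[p_0,\dots,p_m]$. We prove the following.

\begin{enumerate}[\rm(1)]
\item\label{M1} For every probability measure $\mu$ on $(0,\infty)$ there is a self-adjoint operator $h_\mu$ whose $\cD$-valued free cumulants are
\[
\kappa_{m+1}(h_\mu,f_1h_\mu,\dots,f_mh_\mu)(p_0)=\int q_\mu[p_0,\dots,p_m]\prod_{j=1}^m f_j(p_j)\,dp_j ,
\]
and $e^{h_\mu}$ has law $\mu$. If $h_\mu$ and $h_\nu$ are free over $\cD$, then
\[
h_\mu+h_\nu\quad\text{is a copy of}\quad h_{\mu\boxtimes\nu}.
\]
Every operator with cumulants of this form arises from a unique $\mu$ (Theorem \ref{main}). For unbounded $h_\mu$ the formula is read on compact subintervals of $(0,1)$.

\item\label{M2} Every $\boxtimes$-convolution semigroup on $(0,\infty)$ consists of the laws of $e^{h_t}$, where $h_t$ is an additive free L\'evy process over $\cD$. Its Gaussian and Poisson parts are explicit (Theorem \ref{levy}). At large time $h_t$ obeys a law of large numbers and a central limit theorem with no moment condition (Theorem \ref{large}). For compactly supported $\mu$ and real $t\ge1$, the power $\mu^{\boxtimes t}$ is obtained from random principal submatrices (Theorem \ref{minor}).

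\item\label{M3} For compactly supported $\mu$ define
\begin{equation}\label{defE}
\cE(\mu)=\frac12\iint\log\big|(s-s')(\log s-\log s')\big|\,d\mu(s)\,d\mu(s')-\int_0^1p\,q_\mu(p)\,dp .
\end{equation}
Then $e^{2\cE(\mu\boxtimes\nu)}\ge e^{2\cE(\mu)}+e^{2\cE(\nu)}$, with equality for the marginals of the free multiplicative Brownian motion. Moreover $\cE(\mu^{\boxtimes t})-\frac12\log t$ is nondecreasing in $t$ (Theorem \ref{entropy}).
\end{enumerate}

We comment on these statements and on their sources.

The conditional expectation of $h_\mu$ onto $\cD$ is $q_\mu$, the quantile function of the logarithm of the Haagerup--M\"oller limit. That limit is non-degenerate because the constants of the additive theory are functions on $[0,1]$. The additive part of the variance is $\|h_\mu-q_\mu\|_2^2$, and the Auer--Voit formula is the case of linear $q_\mu$. All identifications here concern distributions. We do not claim that $e^{h_t}$ has free multiplicative increments.

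The idea comes from finite dimensions. Klyachko \cite{Kly00} showed that the logarithmic spectrum of a product of randomly rotated positive matrices is distributed like the spectrum of a sum, after an explicit change of measure. Auer and Voit used the Brownian case of this correspondence. The related map which exponentiates Gelfand--Tsetlin patterns is studied in \cite{AM07}. Links between the $S$-transform, minors and spherical functions appear in \cite{Kar08,GS22}.

To our knowledge, the free limit of the correspondence had been identified only in the Brownian case. The change of measure is of order $e^{N^2}$, so the usual theorems on asymptotic freeness do not apply. We use Schwinger--Dyson equations, as in \cite{CGM09,Voi99}. The main observation is that, written in $\cD$-valued cumulants, these equations are the recursion for divided differences.

The results in (\ref{M3}) are multiplicative versions of the inequality of Szarek and Voiculescu \cite{SV96} and of the monotonicity theorems of Shlyakhtenko \cite{Shl07} and Shlyakhtenko and Tao \cite{ST22}. The idea of proving monotonicity through minors is taken from \cite{ST22}.

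\subsection{Organization of the paper}

Section \ref{S2} collects the facts we need on the $S$-transform and on cumulants. Section \ref{S3} studies the random matrices which approximate $h_\mu$. The main theorem is proved in Section \ref{S4}. Section \ref{S5} treats L\'evy processes and convolution powers, and Section \ref{S6} treats entropy.

\section{Preliminaries}\label{S2}

\subsection{Notation}

\begin{enumerate}
\item $\cP_+$: the probability measures on $(0,\infty)$. Those with compact support in $(0,\infty)$ form $\cP_c$.
\item $\log\mu$: the image of $\mu$ under the logarithm.
\item $\ell(p)=\log\frac{p}{1-p}$ for $0<p<1$.
\item $\tr=N^{-1}\Tr$ on $N\times N$ matrices, and $\mu_A$ is the empirical eigenvalue distribution of $A$.
\item $R_N=\diag(1,2,\dots,N)$ and $D_N=R_N/N$.
\item $\bE$: expectation over random matrices. The letter $E$ is kept for a conditional expectation in a von Neumann algebra.
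\end{enumerate}

Divided differences are symmetric in their arguments. They satisfy
\begin{equation}\label{dd}
(p_0-p_1)\,q[p_0,p_1,\dots,p_m]=q[p_0,p_2,\dots,p_m]-q[p_1,p_2,\dots,p_m],
\end{equation}
and $|q[p_0,\dots,p_m]|\le\sup_I|q^{(m)}|/m!$ when all $p_j$ lie in an interval $I$.

\subsection{Multiplicative free convolution}

We use the following facts from \cite{BV93,HM13}. For $\mu\in\cP_+$ the function $q_\mu$ is given by
\begin{equation}\label{param}
q_\mu(p)=\log y-\ell(p),\qquad\text{where}\quad p=\int\frac{y}{y+s}\,d\mu(s),\quad y>0 .
\end{equation}
It is real analytic and nondecreasing, it takes values in the convex hull of the support of $\log\mu$, and it determines $\mu$. Moreover
\begin{equation}\label{add}
q_{\mu\boxtimes\nu}=q_\mu+q_\nu .
\end{equation}
For real $t\ge1$ there is a measure $\mu^{\boxtimes t}$ with $q_{\mu^{\boxtimes t}}=tq_\mu$ \cite{BB05}.

If $\mu_n\to\mu$ weakly in $\cP_+$, the integrals in \eqref{param} converge locally uniformly for $y\in\C\setminus(-\infty,0]$. Their derivatives are positive for $y>0$. Hence $q_{\mu_n}\to q_\mu$ uniformly on a complex neighbourhood of each compact subinterval of $(0,1)$. If $\mu\in\cP_c$, expansion of \eqref{param} at $y=0$ and $y=\infty$ shows that $q_\mu$ is analytic near $[0,1]$.

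The theorem of Bercovici and Voiculescu \cite{BV93} takes the following form. The functions $q_\mu$ of the $\boxtimes$-infinitely divisible $\mu\in\cP_+$ are exactly the real functions on $(0,1)$ which continue analytically to the upper half-plane with nonnegative imaginary part. These are the locally uniform limits of functions
\begin{equation}\label{pick}
\alpha+\beta p+\sum_{j=1}^n\frac{\lambda_j}{c_j-p},\qquad \alpha\in\R,\quad\beta,\lambda_j\ge0,\quad c_j\in\R\setminus[0,1].
\end{equation}

By \cite[Lemma 10]{HM13},
\begin{equation}\label{mellin}
\int s^\gamma\,d\mu(s)=\frac{\sin\pi\gamma}{\pi\gamma}\int_0^1e^{\gamma(q_\mu(p)+\ell(p))}\,dp,\qquad|\gamma|<1 .
\end{equation}
Let $\mu\in\cP_c$ and expand \eqref{mellin} at $\gamma=0$. We have $\int\ell=0$ and $\int\ell^2=\pi^2/3$. Also $\iint q[p,p']\,dp\,dp'=2\int q\ell$, because $\ell(p)$ is the principal value of $\int_0^1(p-p')^{-1}dp'$. This gives
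\begin{equation}\label{moments}
\int\log s\,d\mu=\int_0^1q_\mu,\qquad
\int(\log s)^2\,d\mu=\int_0^1q_\mu^2+\iint q_\mu[p,p']\,dp\,dp' .
\end{equation}

Finally, let $\mu_r$ be the law of the compression of an element with law $\mu\in\cP_c$ by a free projection of trace $r$, computed in the compressed algebra. Then $(1-r)\delta_0+r\mu_r=\mu\boxtimes((1-r)\delta_0+r\delta_1)$, which yields $S_{\mu_r}(z)=S_\mu(rz)$. With \eqref{moments} we obtain the formula
\begin{equation}\label{kargin}
r\int\log s\,d\mu_r(s)=\int_{1-r}^1q_\mu(p)\,dp ,
\end{equation}
which goes back to Kargin \cite{Kar08}.

\subsection{Free cumulants over $\cD$}

Let $(\cM,\tau)$ be a von Neumann algebra with a faithful normal tracial state. We assume that $\cM$ contains $\cD$ and that $\tau$ restricts to Lebesgue measure on $\cD$. Let $E\colon\cM\to\cD$ be the trace-preserving conditional expectation, and let $d\in\cD$ be the function $d(p)=p$.

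We write $\kappa_m$ for the $\cD$-valued free cumulants \cite{Spe98,MS17}. They are multilinear and $\cD$-balanced. For $m\ge2$ they vanish when one argument lies in $\cD$. Freeness over $\cD$ is the vanishing of mixed cumulants. Each $\kappa_m$ is a linear combination of nested conditional expectations, so
\begin{equation}\label{L2}
\|\kappa_m(x_1,\dots,x_m)\|_2\le C_m\|x_i\|_2\prod_{j\ne i}\|x_j\|\qquad\text{for every }i.
\end{equation}
For $h\in\cM$ and $f_j\in\cD$ put
\[
k^h_{m+1}(f_1,\dots,f_m)=\kappa_{m+1}(h,f_1h,\dots,f_mh),\qquad k_1^h=E(h).
\]

Consider a word $W=f_1hf_2\cdots f_mhf_{m+1}$. A \emph{splitting} of $W$ is a choice of $s\ge0$ of its $m$ letters $h$, written $W=W_0hW_1\cdots hW_s$. Sorting non-crossing partitions by the block of the first or of the last letter gives
\begin{align}
E(xW)&=\sum\kappa_{s+1}\big(x,E(W_0)h,\dots,E(W_{s-1})h\big)\,E(W_s),\label{first}\\
E(Wh)&=\sum E(W_0)\,k^h_{s+1}\big(E(W_1),\dots,E(W_s)\big),\label{last}
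\end{align}
where both sums run over all splittings.

There are at most $4^n$ non-crossing partitions of $n$ points. Hence, for self-adjoint $h$,
\begin{equation}\label{norm}
\|k^h_{m+1}(f_1,\dots,f_m)\|\le C^{m+1}\prod_j\|f_j\|\ \text{ for all }m\ge0\quad\Longrightarrow\quad\|h\|\le4C .
\end{equation}

\subsection{Operators with a symbol}

The operators affiliated with $\cM$ form a complete topological $*$-algebra for convergence in measure \cite{Nel74}. The \emph{rank} of such an operator is the trace of its range projection. If two self-adjoint operators differ by an operator of rank at most $\ep$, their distribution functions differ by at most $\ep$. For an interval $I$ put $h_I=\Ind_Ih\Ind_I$. Then
\begin{equation}\label{rank}
\operatorname{rank}(h-h_I)\le2(1-|I|).
\end{equation}

\begin{defi}
Let $q$ be a smooth real function on $(0,1)$. A self-adjoint operator $h$ affiliated with $\cM$ has \emph{symbol} $q$ if, for every compact interval $I\subset(0,1)$, the operator $h_I$ is bounded and
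\begin{equation}\label{symbol}
k^{h_I}_{m+1}(f_1,\dots,f_m)(p_0)=\Ind_I(p_0)\int_{I^m}q[p_0,\dots,p_m]\prod_{j=1}^mf_j(p_j)\,dp_j
\end{equation}
for all $m\ge0$ and $f_j\in\cD$.
\end{defi}

We call $h'$ a \emph{copy} of $h$ if a trace-preserving isomorphism $W^*(\cD,h)\to W^*(\cD,h')$ fixes $\cD$ and carries $h$ to $h'$.

\begin{lem}\label{basic}
\begin{enumerate}[\rm(1)]
\item Two operators with the same symbol are copies of each other.
\item If $h$ and $h'$ are free over $\cD$ and have symbols $q$ and $q'$, then $h+h'$ has symbol $q+q'$.
\item If $h$ has a symbol which is analytic near $[0,1]$, then $h$ is bounded and \eqref{symbol} holds for $I=[0,1]$. Conversely, a bounded self-adjoint $h$ which satisfies \eqref{symbol} for $I=[0,1]$ has symbol $q$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{rank}, $h_I\to h$ in measure as $I\uparrow(0,1)$. So $\cD$ and the operators $h_I$ generate $W^*(\cD,h)$. Their joint moments are determined by \eqref{symbol}, which proves (1). For (2), the operators $h_I$ and $h'_I$ are free over $\cD$, so their cumulants add.

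In (3), Cauchy's estimates and \eqref{norm} bound $\|h_I\|$ uniformly in $I$. Thus $h$ is bounded and $h_I\to h$ in $L^2$, and we pass to the limit by \eqref{L2}. The converse follows from $k^{h_I}_{m+1}(f_1,\dots,f_m)=\Ind_I\,k^h_{m+1}(\Ind_If_1,\dots,\Ind_If_m)$.
\end{proof}

\section{Tilted random matrices}\label{S3}

Let $R$ be a real diagonal matrix. A random Hermitian matrix is \emph{$R$-tilted} if its law has the form $e^{\Tr(RH)}\,m(dH)$, where the measure $m$ is invariant under unitary conjugation. We say \emph{tilted} for $R_N$-tilted. Given its eigenvalues, an $R$-tilted matrix has density proportional to $e^{\Tr(RH)}$ with respect to the uniform measure on its orbit. The law of the eigenvalues can be prescribed freely. A sum of independent tilted matrices is tilted.

A sequence $H_N$ is called \emph{bounded} if $\|H_N\|\le C$ almost surely, with $C$ independent of $N$.

\subsection{The diagonal}

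Let $H^{(k)}$ denote the lower right $k\times k$ corner of $H$. Then $\Tr(R_NH)=\sum_{k=1}^N\Tr H^{(k)}$.

\begin{lem}\label{GT}
Let $H$ be tilted with deterministic eigenvalues $x_1,\dots,x_N$. Let $U$ be a Haar unitary matrix and $A=U\diag(e^{x_j})U^*$. Then $\Tr H^{(k)}$ has the law of $\log\det A^{(k)}$. If the $x_j$ are distinct, then
\begin{equation}\label{Z}
Z(x):=\bE\,e^{\Tr(R_NU\diag(x)U^*)}=e^{\sum_jx_j}\prod_{i<j}\frac{e^{x_i}-e^{x_j}}{x_i-x_j}.
\end{equation}
\end{lem}

\begin{proof}
By continuity we may assume that the $x_j$ are distinct. Take a uniformly distributed matrix with eigenvalues $x$. The eigenvalues $x_j^{(k)}$ of its corners, $1\le j\le k<N$, are uniformly distributed on the polytope of interlacing arrays with top row $x$ \cite{Bar01}. The volume of this polytope is $\prod_{i<j}|x_i-x_j|$ times a constant depending only on $N$.

Tilting multiplies the density by a constant times $\exp\sum_{k<N}\sum_jx_j^{(k)}$. This is the Jacobian of the map $x_j^{(k)}\mapsto\exp x_j^{(k)}$, which preserves interlacing. So the exponentiated array is uniform on the polytope with top row $(e^{x_j})$, and it has the law of the array of $A$. Comparing the two volumes gives \eqref{Z}.
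\end{proof}

\begin{lem}\label{diag}
Let $H_N$ be a bounded sequence of $R'_N$-tilted matrices, where $\|R'_N-R_N\|=o(N)$. Put $\mu_N=\mu_{\exp H_N}$. Then for every $f\in C[0,1]$,
\begin{equation}\label{diag1}
\tr\big(H_Nf(D_N)\big)-\int_0^1f\,q_{\mu_N}\longrightarrow0\quad\text{in probability.}
\end{equation}
Consequently, if $\mu\in\cP_+$ and $q_\mu$ is bounded, the following are equivalent:
\begin{enumerate}[\quad\rm(a)]
\item $\mu_N\to\mu$ weakly in probability;
\item $\tr(H_Nf(D_N))\to\int fq_\mu$ in probability for every $f\in C[0,1]$.
\end{enumerate}
\end{lem}

\begin{proof}
The measures on $[e^{-C},e^C]$ form a compact set. By conditioning and passing to subsequences, it suffices to prove \eqref{diag1} when the eigenvalues are deterministic and $\mu_N$ converges to some $\nu\in\cP_c$. Then $q_{\mu_N}\to q_\nu$ boundedly.

Suppose first that $R'_N=R_N$. Let $k=\lfloor rN\rfloor$ and let $A$ be as in Lemma \ref{GT}. By asymptotic freeness \cite{Voi91} and \eqref{kargin}, the mean of $N^{-1}\log\det A^{(k)}$ tends to $\int_{1-r}^1q_\nu$. The matrices $A$ and $A^{-1}$ are bounded. So $N^{-1}\log\det A^{(k)}$ is an $O(N^{-1/2})$-Lipschitz function of $U$ in the Hilbert--Schmidt norm. Concentration on the unitary group \cite[Section 4.4]{AGZ10} and Lemma \ref{GT} give, for each $\ep>0$ and large $N$,
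\[
\mathbb P\Big(\Big|\frac1N\Tr H_N^{(k)}-\int_{1-r}^1q_\nu\Big|>\ep\Big)\le e^{-c(\ep)N^2},\qquad c(\ep)>0 .
\]
Replacing $R_N$ by $R'_N$ changes the density on the orbit by a factor of at most $\exp(2CN\|R'_N-R_N\|)=e^{o(N^2)}$. So this probability still tends to $0$. The diagonal entries are bounded, and approximating $f$ by step functions gives \eqref{diag1}.

It follows that (a) implies (b). If (b) holds, pass to a subsequence along which (b) and \eqref{diag1} hold almost surely for a countable dense set of $f$. Every limit point $\nu$ of $\mu_N$ then has $q_\nu=q_\mu$, so $\nu=\mu$.
\end{proof}

\subsection{The Schwinger--Dyson equation}

Let $W$ be a word in $H$ and $D_N$. Below, a sum over $W=W'HW''$ runs over the occurrences of $H$ in $W$. Define
\[
\Delta_W=\sum_{W=W'HW''}\Big(\tr W'\,\tr(HW'')-\tr(W'H)\,\tr W''\Big)-\tr\big([D_N,H]\,W\big).
\]

\begin{lem}\label{SDlem}
For a bounded sequence of tilted matrices and a fixed word $W$, we have $\bE|\Delta_W|^2=O(N^{-2})$.
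\end{lem}

\begin{proof}
For a matrix $B$, let $\nabla_B$ be the derivation on polynomials in the entries of $H$ given by $\nabla_BH=[B,H]$. If $B^*=-B$, invariance of $m$ under conjugation by $e^{tB}$ gives
\[
\bE\big[\nabla_BF+F\,\Tr(B[H,R_N])\big]=0 .
\]
By complex linearity this holds for every $B$. Take for $B$ the matrix unit $e_{ab}$, take $F=W_{ab}\Phi$ with a polynomial $\Phi$, and sum over $a$ and $b$. Since $(Xe_{ab}Y)_{ab}=X_{aa}Y_{bb}$, the result is
\[
N^2\,\bE[\Delta_W\Phi]=-\bE\big[\nabla_B\Phi|_{B=W}\big].
\]
Choose $\Phi=\overline{\Delta_W}$. This is a fixed polynomial in normalized traces of words in $H$ and $D_N$, so $\nabla_B\Phi=O(\|B\|)$. The right side is therefore $O(1)$.
\end{proof}

\section{The exponential map}\label{S4}

\begin{thm}\label{main}
\begin{enumerate}[\rm(1)]
\item For every $\mu\in\cP_+$ there is an operator $h_\mu$ with symbol $q_\mu$. It is unique up to copies, and $e^{h_\mu}$ has law $\mu$.
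\item If $h_{\mu_1},\dots,h_{\mu_n}$ are free over $\cD$, then their sum is a copy of $h_{\mu_1\boxtimes\cdots\boxtimes\mu_n}$. In particular,
\[
\exp(h_{\mu_1}+\dots+h_{\mu_n})\quad\text{has law}\quad\mu_1\boxtimes\cdots\boxtimes\mu_n .
\]
\item If a self-adjoint operator $h$ has a symbol $q$, then $q=q_\mu$, where $\mu$ is the law of $e^h$.
\end{enumerate}
\end{thm}

Uniqueness and part (2) follow from Lemma \ref{basic} and \eqref{add}. It remains to construct $h_\mu$ and to prove (3).

\subsection{Compactly supported measures}

\begin{prop}\label{solve}
Let $\mu\in\cP_c$. Let $h\in\cM$ be self-adjoint with law $\log\mu$ and with $E(h)=q_\mu$. Suppose that
\begin{equation}\label{SD}
\tau\big([d,h]\,W\big)=\sum_{W=W'hW''}\Big(\tau(W')\,\tau(hW'')-\tau(W'h)\,\tau(W'')\Big)
\end{equation}
for every word $W$ in $h$ and $d$. Then $h$ has symbol $q_\mu$.
\end{prop}

\begin{proof}
Write $q=q_\mu$, $k_m=k_m^h$ and $\xi=[d,h]$. Polynomials in $d$ are $L^2$-dense in $\cD$. So \eqref{SD} extends to all words $W=f_1h\cdots f_mhf_{m+1}$ with $f_j\in\cD$.

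\emph{Step 1: the equation in terms of cumulants.} We show that for $m\ge1$,
\begin{equation}\label{SDk}
\kappa_{m+1}(\xi,f_1h,\dots,f_mh)=\tau(f_1)\,k_m(f_2,\dots,f_m)-\tau\big(f_1k_m(f_2,\dots,f_m)\big).
\end{equation}
Let $r_m(f_1,\dots,f_m)$ be the left side minus the right side.

Expand $\tau(\xi W)$ by \eqref{first}. The term $s=0$ vanishes, since $E(\xi)=0$. In the other terms, replace the cumulant by the right side of \eqref{SDk}. This produces
\begin{align*}
&\sum\tau(W_0)\;\tau\big(k_s(E(W_1),\dots,E(W_{s-1}))\,E(W_s)\big)\\
&\qquad-\sum\tau\big(E(W_0)\,k_s(E(W_1),\dots,E(W_{s-1}))\big)\;\tau(W_s),
\end{align*}
with both sums over the splittings with $s\ge1$. In the first sum, fix the first chosen letter and apply \eqref{first}. In the second, fix the last chosen letter and apply \eqref{last}. We obtain exactly the right side of \eqref{SD}. Therefore
\[
\sum\tau\big(r_s(E(W_0),\dots,E(W_{s-1}))\,E(W_s)\big)=0 .
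\]
If $r_s=0$ for all $s<m$, only the term $\tau(r_m(f_1,\dots,f_m)f_{m+1})$ remains. As $f_{m+1}$ is arbitrary, $r_m=0$. This proves \eqref{SDk} by induction.

\emph{Step 2: the recursion for divided differences.} We prove \eqref{symbol} with $I=[0,1]$ by induction on $m$. The case $m=0$ is the hypothesis $E(h)=q$. Let $m\ge1$, fix $f_2,\dots,f_m$, and put
\[
g=k_m(f_2,\dots,f_m),\qquad T(f)=k_{m+1}(f,f_2,\dots,f_m).
\]
By the induction hypothesis, $g(p)=\int q[p,p_2,\dots,p_m]\prod_{j\ge2}f_j(p_j)\,dp_j$. This function is smooth on $[0,1]$. By \eqref{dd}, we have to show that $T=T_0$, where
\[
T_0(f)(p)=\int_0^1g[p,p']\,f(p')\,dp' .
\]
Equation \eqref{SDk} reads
\[
d\,T(f)-T(df)=\tau(f)\,g-\tau(fg).
\]
The map $T_0$ satisfies the same identity. Hence $T-T_0$ commutes with multiplication by $d$. It is $L^2$-continuous by \eqref{L2}, so it is multiplication by the function $u=(T-T_0)(1)$.

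Let $e_1,\dots,e_n$ be the indicators of the partition of $[0,1]$ into $n$ equal intervals. Put $z_n=\sum_ie_i(h-q)e_i$. Then
\begin{equation}\label{pinch}
u+\sum_ie_iT_0(e_i)=\sum_ie_iT(e_i)=\kappa_{m+1}(z_n,h,f_2h,\dots,f_mh).
\end{equation}
The kernel of $T_0$ is bounded, so the sum on the left is $O(1/n)$ in norm. By \eqref{L2}, it suffices to prove that $\|z_n\|_2\to0$.

\emph{Step 3: nothing lies on the diagonal.} Use \eqref{pinch} with $m=1$. This case needs only $E(h)=q$, and there $T(f)=E\big((h-q)f(h-q)\big)$. Taking the trace gives $\|z_n\|_2^2\to\tau(u)$. On the other hand,
\[
\tau(u)=\tau(T(1))-\tau(T_0(1))=\tau(h^2)-\int_0^1q^2-\iint q[p,p']\,dp\,dp' .
\]
Since $h$ has law $\log\mu$, this vanishes by \eqref{moments}. Thus $\|z_n\|_2\to0$, and $u=0$ for every $m$.
\end{proof}

\begin{prop}\label{model}
Let $\mu\in\cP_c$. Then $h_\mu$ exists and has law $\log\mu$. If $H_N$ is a bounded sequence of tilted matrices with $\mu_{\exp H_N}\to\mu$ in probability, then
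\[
\tr P(H_N,D_N)\longrightarrow\tau\big(P(h_\mu,d)\big)
\]
in probability for every noncommutative polynomial $P$.
\end{prop}

\begin{proof}
Such sequences $H_N$ exist, since the eigenvalues can be prescribed. Take any subsequence. By Lemmas \ref{diag} and \ref{SDlem}, it has a further subsequence along which, almost surely,
\[
\mu_{\exp H_N}\to\mu,\qquad\tr(H_ND_N^j)\to\int_0^1p^jq_\mu(p)\,dp,\qquad\Delta_W\to0
\]
for all $j$ and all words $W$. Fix such a realization.

Every limit point of the traces $P\mapsto\tr P(H_N,D_N)$ is, by the GNS construction, the joint distribution of two bounded self-adjoint operators $h,d$ in a tracial von Neumann algebra. Here $d$ is uniformly distributed on $[0,1]$, so it generates $\cD$. The hypotheses of Proposition \ref{solve} hold. Hence $h$ has symbol $q_\mu$, and the limit point is unique by Lemma \ref{basic}.
\end{proof}

\subsection{Arbitrary measures}

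\begin{proof}[Proof of Theorem \ref{main}(1)]
Choose $\mu_n\in\cP_c$ with $\mu_n\to\mu$. For $j\ge3$ put $I_j=[1/j,1-1/j]$ and $y_{n,j}=(h_{\mu_n})_{I_j}$.

The functions $q_{\mu_n}$ converge to $q_\mu$ uniformly on a complex neighbourhood of $I_j$. By Cauchy's estimates and \eqref{norm}, $\sup_n\|y_{n,j}\|<\infty$. By \eqref{symbol}, the cumulants of $y_{n,j}$ converge in norm. A word in several $y_{n,j}$ and $\cD$ is a word in the one with the largest index and $\cD$. So all joint $\cD$-valued moments converge.

The GNS construction gives a tracial von Neumann algebra containing $\cD$ and bounded self-adjoint elements $y_j$. They satisfy $(y_i)_{I_j}=y_j$ for $i\ge j$, and the cumulants of $y_j$ are given by \eqref{symbol} with $q=q_\mu$ and $I=I_j$. By \eqref{rank}, $(y_j)$ is a Cauchy sequence in measure. Its limit $h$ is self-adjoint and $h_{I_j}=y_j$. Thus $h$ has symbol $q_\mu$.

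For fixed $j$, the law of $y_{n,j}$ converges to that of $y_j$. By \eqref{rank}, their distribution functions are within $4/j$ of those of $\log\mu_n$ and of $h$, respectively. Letting $n\to\infty$ and then $j\to\infty$ shows that $h$ has law $\log\mu$.
\end{proof}

\subsection{The converse}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Assume first that $h$ is bounded, that $q\in C^\infty[0,1]$, and that \eqref{symbol} holds for $I=[0,1]$. The moment--cumulant formula gives $\tau(h^m)=P_m(q)$, where $P_m$ is a universal polynomial functional, continuous on $C^m[0,1]$. The functional
\[
Q_m(q)=\frac{\partial^m}{\partial\gamma^m}\Big|_{\gamma=0}\ \frac{\sin\pi\gamma}{\pi\gamma}\int_0^1e^{\gamma(q+\ell)}
\]
is also polynomial and continuous.

Consider $\tilde q=\sum_j\lambda_j/(c_j-p)$ with $\lambda_j>0$ and $c_j>1$. By \eqref{pick}, $\tilde q=q_\nu$ for some $\nu\in\cP_+$. Part (1), Lemma \ref{basic}(3) and \eqref{mellin} give $P_m(\tilde q)=Q_m(\tilde q)$. This is a polynomial identity in the $\lambda_j$, so it holds for all real $\lambda_j$. Expansion at $c=\infty$ shows that the closed span of the functions $1/(c-p)$ in $C^m[0,1]$ contains all polynomials. Hence $P_m=Q_m$.

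Now compare with \eqref{mellin} for the law $\mu$ of $e^h$. The functions $q+\ell$ and $q_\mu+\ell$ have the same moment generating function near $0$, so they have the same distribution. For all intervals $J,J'$,
\[
\iint_{J\times J'}q[p,p']\,dp\,dp'=\|\Ind_J(h-q)\Ind_{J'}\|_2^2\ge0 ,
\]
so $q$ is nondecreasing. Two continuous increasing functions with the same distribution are equal. Therefore $q=q_\mu$.

In general, let $a_I\colon[0,1]\to I$ be the increasing affine bijection. Use it to identify $\Ind_I\cD$ with $\cD$ inside the compressed algebra $\Ind_I\cM\Ind_I$. We have
\[
(q\circ a_I)[p_0,\dots,p_m]=|I|^m\,q[a_I(p_0),\dots,a_I(p_m)].
\]
So $h_I$ satisfies \eqref{symbol} on $[0,1]$ with symbol $q\circ a_I$. By the first case, $q\circ a_I=q_{\mu_I}$, where $\mu_I$ is the law of $e^{h_I}$ in the compressed algebra. As $I\uparrow(0,1)$, \eqref{rank} gives $\mu_I\to\mu$. Hence $q=q_\mu$.
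\end{proof}

\begin{rem}\label{compact}
By Lemma \ref{basic}(3), a measure $\mu\in\cP_+$ belongs to $\cP_c$ exactly when $q_\mu$ is analytic near $[0,1]$. In particular, if $\mu\in\cP_c$ then $\mu^{\boxtimes t}\in\cP_c$ whenever this power exists.
\end{rem}

\section{Positive multiplicative free L\'evy processes}\label{S5}

\subsection{The additive process}

\begin{thm}\label{levy}
Let $\mu\in\cP_+$ be $\boxtimes$-infinitely divisible. There is a process $(h_t)_{t\ge0}$ with $h_0=0$, whose increments over disjoint intervals are free over $\cD$, such that $h_t-h_s$ has symbol $(t-s)q_\mu$ for $s<t$. The law of $e^{h_t}$ is $\mu^{\boxtimes t}$.

If $q_\mu$ has the form \eqref{pick}, one can take
\begin{equation}\label{LI}
h_t=t\alpha+t\beta d+\sqrt\beta\,S_t+\sum_{j=1}^n\operatorname{sgn}(c_j)\,|c_j-d|^{-1/2}\,\Pi_{j,t}\,|c_j-d|^{-1/2}.
\end{equation}
Here $S$ is a free Brownian motion and $\Pi_j$ is a free Poisson process of rate $\lambda_j$. These processes and $\cD$ are free in the ordinary sense.
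\end{thm}

\begin{proof}
For a finite set of times $0=t_0<\dots<t_n$, form the free product over $\cD$ of the algebras generated by operators with symbols $(t_i-t_{i-1})q_\mu$. By Theorem \ref{main}(2), these free products embed consistently into one another under refinement. Their inductive limit carries the process.

For \eqref{LI} we use a result of \cite{NSS02}. If $x_1,\dots,x_n$ and $\cD$ are free, then the $x_i$ are free over $\cD$, and
\[
k^{x_i}_{m+1}(f_1,\dots,f_m)=\kappa^{\C}_{m+1}(x_i)\,\tau(f_1)\cdots\tau(f_m),
\]
where $\kappa^\C$ denotes the scalar free cumulants.

Thus $t\alpha+t\beta d+\sqrt\beta S_t$ has first cumulant $t\alpha+t\beta p$, second cumulant with constant kernel $t\beta$, and no others. All scalar cumulants of $\Pi_{j,t}$ equal $t\lambda_j$. So the cumulant of order $m+1$ of the $j$-th summand has kernel
\[
t\lambda_j\prod_{i=0}^m\frac1{c_j-p_i},
\]
which is the divided difference of $t\lambda_j/(c_j-p)$. The same computation applies to the increments.
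\end{proof}

Replacing $d$, $S_t$ and $\Pi_{j,t}$ by $D_N$, a GUE matrix and Wishart matrices turns \eqref{LI} into a random matrix model for $\log\mu^{\boxtimes t}$.

\begin{exa}\label{BM}
Let $\lambda_t$ be the marginal of the positive free multiplicative Brownian motion, with $S_{\lambda_t}(z)=e^{-t(z+1/2)}$. Then $q_{\lambda_t}=t(p-\frac12)$. So $\log\lambda_t$ is the free convolution of the semicircle law of variance $t$ and the uniform law on $[-t/2,t/2]$. This is the formula of \cite{AV24}.

There is a Poisson counterpart. If $S_\mu(z)=\exp\frac{\lambda}{z+1-c}$ with $c>1$, then $\log\mu$ is the \emph{multiplicative} free convolution of the free Poisson law of rate $\lambda$ and the law of $(c-d)^{-1}$.
\end{exa}

\begin{rem}
Formula \eqref{LI} also indicates why a free $1$-stable law appeared in \cite{AH18}. The standard free Poisson law has $q(p)=\log p=\int_0^\infty\big(\frac1{c+1}-\frac1{c+p}\big)dc$. Write \eqref{LI} formally as an integral and substitute $c/t$ for $c$. This gives
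\[
\frac{h_t}t=\text{constant}-\int_0^\infty(c+td)^{-1/2}\,\Pi(dc)\,(c+td)^{-1/2},
\]
where $\Pi$ is a free Poisson random measure of Lebesgue intensity. At $t=0$ the operator $d$ disappears. The remaining jumps $-1/c$ have the $1$-stable L\'evy measure $x^{-2}dx$ on $(-\infty,0)$. This remark is only an interpretation; the convergence is proved in \cite{AH18}.
\end{rem}

\subsection{Large time}

\begin{thm}\label{large}
Let $\mu\in\cP_+$, and for $t\ge1$ let $h_t=h_{\mu^{\boxtimes t}}$. For every compact interval $I\subset(0,1)$,
\[
\big\|(t^{-1}h_t-q_\mu)_I\big\|\le C_I\,t^{-1/2}.
\]
As $t\to\infty$, the $\cD$-valued moments of $t^{-1/2}(h_t-tq_\mu)_I$ converge in norm to those of the centered $\cD$-valued semicircular element with covariance
\[
f\longmapsto\Ind_I\int_Iq_\mu[\,\cdot\,,p']\,f(p')\,dp' .
\]
\end{thm}

\begin{proof}
The first cumulant of $t^{-1/2}(h_t-tq_\mu)_I$ is zero. For $m\ge1$, its cumulant of order $m+1$ has kernel $t^{(1-m)/2}q_\mu[p_0,\dots,p_m]$. These kernels are bounded by $C^{m+1}$ on $I^{m+1}$, so \eqref{norm} gives the estimate. Only the kernel with $m=1$ survives in the limit.
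\end{proof}

By \eqref{rank}, the law of $t^{-1}h_t$ converges to the law of the function $q_\mu$. This recovers the theorem of Tucci and of Haagerup and M\"oller on $(0,\infty)$.

\subsection{Fractional powers}

For $J\subset\{1,\dots,N\}$, let $H[J]$ be the principal submatrix of $H$ indexed by $J$.

\begin{thm}\label{minor}
Let $\mu$ and $H_N$ be as in Proposition \ref{model}, and let $t\ge1$. Let $J$ be a uniformly random subset of size $M=\lfloor N/t\rfloor$, independent of $H_N$, and put $Y=tH_N[J]$. Then, in probability,
\[
\mu_{\exp Y}\to\mu^{\boxtimes t}\qquad\text{and}\qquad\tr\big(Yf(D_M)\big)\to t\int_0^1fq_\mu\quad(f\in C[0,1]).
\]
\end{thm}

\begin{proof}
Write $J=\{j_1<\dots<j_M\}$. Then $\max_a|j_a-ta|=o(N)$ in probability. Hence $\tr(Yf(D_M))$ differs by $o(1)$ from $\frac tM\sum_{j\in J}(H_N)_{jj}f(j/N)$. Given $H_N$, this sum has mean $t\tr(H_Nf(D_N))$ and variance $O(1/N)$. The second assertion follows from Lemma \ref{diag}.

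Now condition on $J$. The factor $\exp\sum_{j\notin J}jH_{jj}$ is invariant under conjugation by unitaries which act only on the coordinates in $J$. So $H_N[J]$ is $\diag(j_a)$-tilted, and $Y$ is $\diag(j_a/t)$-tilted. Thus \eqref{diag1} applies to $Y$ conditionally on $J$. The proof that (b) implies (a) in Lemma \ref{diag} gives $\mu_{\exp Y}\to\mu^{\boxtimes t}$.
\end{proof}

\begin{cor}
If $\mu\in\cP_c$ and $\varphi$ is convex, then $\int\varphi(t^{-1}\log s)\,d\mu^{\boxtimes t}(s)$ is nonincreasing for $t\ge1$.
\end{cor}

\begin{proof}
Jensen's inequality gives $\Tr\varphi(H[J])\le\Tr(\varphi(H)[J])$. Averaging over $J$ and applying Theorem \ref{minor} compares time $t$ with time $1$. For two general times $t'<t$, replace $\mu$ by $\mu^{\boxtimes t'}$.
\end{proof}

\section{Entropy inequalities}\label{S6}

Put $\Sigma(\nu)=\iint\log|x-y|\,d\nu(x)\,d\nu(y)$. By \eqref{moments}, the functional \eqref{defE} can be written as
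\begin{equation}\label{Ealt}
\cE(\mu)=\Sigma(\log\mu)+\frac12\iint\log\frac{\sinh\frac{x-y}2}{\frac{x-y}2}\,d(\log\mu)(x)\,d(\log\mu)(y)-\int_0^1\Big(p-\frac12\Big)q_\mu(p)\,dp .
\end{equation}
It is invariant under dilations of $\mu$ and takes values in $[-\infty,\infty)$.

\begin{thm}\label{entropy}
Let $\mu,\nu\in\cP_c$.
\begin{enumerate}[\rm(1)]
\item $e^{2\cE(\mu\boxtimes\nu)}\ge e^{2\cE(\mu)}+e^{2\cE(\nu)}$.
\item The function $t\mapsto\cE(\mu^{\boxtimes t})-\frac12\log t$ is nondecreasing on $[1,\infty)$. It is nondecreasing on $(0,\infty)$ if $\mu$ is $\boxtimes$-infinitely divisible.
\item $\displaystyle\cE(\mu)\le\frac12\iint\log q_\mu[p,p']\,dp\,dp'-\frac14$.
\item $\cE(\lambda_t)=\frac12\log t-\frac14$. Hence equality holds in {\rm(1)} and {\rm(3)} for the laws $\lambda_t$ of Example \ref{BM}.
\end{enumerate}
\end{thm}

\subsection{Entropy of tilted matrices}

Let $\Ent$ denote differential entropy. On Hermitian matrices we use the Lebesgue measure of the inner product $\Tr(XY)$. For an $N\times N$ random matrix put
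\[
\sigma(H)=\frac{\Ent(H)}{N^2}+\frac12\log\frac N{2\pi}-\frac34 .
\]

\begin{lem}\label{entlem}
Let $\mu\in\cP_c$.
\begin{enumerate}[\rm(1)]
\item Let $H_N$ be any bounded sequence of random Hermitian matrices such that $\mu_{\exp H_N}\to\mu$ and $\tr(H_ND_N)\to\int p\,q_\mu(p)\,dp$ in probability. Then $\limsup\sigma(H_N)\le\cE(\mu)$.
\item There is a bounded sequence of tilted matrices with $\mu_{\exp H_N}\to\mu$ in probability and $\sigma(H_N)\to\cE(\mu)$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $H_N$ has finite entropy. Let $x$ be the vector of its ordered eigenvalues. Weyl's integration formula gives
\[
\Ent(H_N)=\Ent(x)+\log c_N+2\,\bE\sum_{i<j}\log|x_i-x_j|-\bE K(x).
\]
Here $c_N=(2\pi)^{N(N-1)/2}/\prod_{j<N}j!$, and $K(x)$ is the relative entropy of the conditional law of $H_N$ with respect to the uniform law on the orbit. By Gibbs' inequality,
\[
K(x)\ge\bE[\Tr(R_NH_N)\mid x]-\log Z(x),
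\]
with equality for tilted matrices. Using \eqref{Z} and Stirling's formula, we get
\begin{equation}\label{entformula}
\sigma(H_N)\le\frac{\Ent(x)}{N^2}+\frac1{N^2}\bE\sum_{i<j}L(x_i,x_j)-\bE\tr(H_ND_N)+o(1),
\end{equation}
where $L(x,y)=\log|(x-y)(e^x-e^y)|$. Again equality holds for tilted matrices.

For (1), note that $\Ent(x)\le N\log(2C)$. Replace $L$ by the continuous function $\max(L,-n)$, let $N\to\infty$, and then let $n\to\infty$.

For (2), let $x$ be the ordered sample of $N$ independent copies of $X+V$. Here $X$ has law $\log\mu$, and $V$ is independent and uniform on $[0,1/N]$. Let $H_N$ be tilted with these eigenvalues. Lemma \ref{diag} and part (1) give $\limsup\sigma(H_N)\le\cE(\mu)$, so we may assume $\cE(\mu)>-\infty$.

We have $\Ent(x)\ge-N\log N-\log N!$. The function $L(x,y)-2\log|x-y|$ is continuous. If $V'$ is an independent copy of $V$, then $\bE\log|a+V-V'|\ge\log|a|-C$ for all real $a$, with an absolute constant $C$. Indeed, $|a+V-V'|\ge|a|/2$ when $|a|\ge2/N$, and the expectation is always at least $\log(1/N)-C$. Fatou's lemma and equality in \eqref{entformula} now give $\liminf\sigma(H_N)\ge\cE(\mu)$.
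\end{proof}

\subsection{Proof of Theorem \ref{entropy}}

Let $H_N$ and $H'_N$ be independent sequences given by Lemma \ref{entlem}(2) for $\mu$ and $\nu$.

\begin{proof}[Proof of {\rm(1)}]
The sum $H_N+H_N'$ is tilted. It satisfies condition (b) of Lemma \ref{diag} for $q_\mu+q_\nu=q_{\mu\boxtimes\nu}$, and hence also condition (a). The classical entropy power inequality \cite{CT06} in dimension $N^2$ says
\[
e^{2\sigma(H_N+H_N')}\ge e^{2\sigma(H_N)}+e^{2\sigma(H_N')} .
\]
Let $N\to\infty$ and apply Lemma \ref{entlem}(1) on the left.
\end{proof}

\begin{proof}[Proof of {\rm(2)}]
By Remark \ref{compact}, it suffices to show $\cE(\mu^{\boxtimes t})\ge\cE(\mu)+\frac12\log t$ for $t\ge1$ when $\cE(\mu)$ is finite. Add independent uniform variables on $[0,1/N]$ to the diagonal entries of $H_N$, and call the result $G$. Then $\Ent(G)\ge\Ent(H_N)$, and the diagonal of $G$ has entropy at least $-N\log N$.

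List the $N^2$ real orthonormal coordinates $X_1,X_2,\dots$ of $G$, starting with the diagonal entries. The chain rule gives $\Ent(G)=\sum_i\Ent(X_i\mid X_{<i})$. Conditioning reduces entropy. So for a fixed set $J$, $\Ent(G[J])$ is at least the sum of these terms over the coordinates belonging to $G[J]$. This is Shearer's argument.

Now let $J$ be random, as in Theorem \ref{minor}. It covers each diagonal coordinate with probability $M/N$, and each other coordinate with probability $\theta=\frac{M(M-1)}{N(N-1)}\le\frac MN$. Mixing over $J$ does not decrease entropy. Therefore
\[
\Ent(G[J])\ge\theta\,\Ent(H_N)-N\log N .
\]
We have $\theta N^2/M^2=1+O(1/N)$ and $\Ent(H_N)=O(N^2\log N)$. It follows that
\[
\sigma\big(tG[J]\big)\ge\sigma(H_N)+\log t+\frac12\log\frac MN-o(1)=\cE(\mu)+\frac12\log t-o(1).
\]
Since $\|G-H_N\|\le1/N$, Theorem \ref{minor} and Lemma \ref{entlem}(1) bound the upper limit of the left side by $\cE(\mu^{\boxtimes t})$.
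\end{proof}

\begin{proof}[Proof of {\rm(3)}]
Entropy is subadditive, and Gaussian variables maximize it for a given second moment. The diagonal entries are bounded. Hence
\[
\sigma(H_N)\le\frac1{2N^2}\sum_{j\ne k}\log\big(N\,\bE|(H_N)_{jk}|^2\big)-\frac14+o(1).
\]
Split $[0,1]$ into $n$ equal intervals $J_a$, and apply Jensen's inequality on each of the $n^2$ corresponding blocks of entries.

For $a\ne b$, Proposition \ref{model} shows that the average of $N\bE|(H_N)_{jk}|^2$ over the block $(a,b)$ converges to
\[
n^2\,\tau\big(\Ind_{J_a}h_\mu\Ind_{J_b}h_\mu\big)=n^2\iint_{J_a\times J_b}q_\mu[p,p']\,dp\,dp' .
\]
Here the indicators are approximated in $L^2$ by polynomials in $d$. On a diagonal block the average is $O(n)$, so these blocks contribute at most $O(n^{-1}\log n)$. Let $N\to\infty$ and then $n\to\infty$. The kernel $q_\mu[p,p']$ is continuous and bounded, so Fatou's lemma for functions bounded above gives the claim.
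\end{proof}

\begin{proof}[Proof of {\rm(4)}]
Since $q_{\lambda_t}[p,p']=t$, part (3) gives $\cE(\lambda_t)\le\frac12\log t-\frac14$.

The semicircle law of variance $s$ has $\Sigma=\frac12\log s-\frac14$, and additive free convolution does not decrease $\Sigma$ \cite{SV96}. The middle term in \eqref{Ealt} is nonnegative. So Example \ref{BM} gives
\[
\cE(\lambda_s)\ge\frac12\log s-\frac14-\frac s{12}.
\]
By (2), $\cE(\lambda_t)-\frac12\log t\ge-\frac14-\frac s{12}$ for all $0<s<t$. Let $s\downarrow0$.
\end{proof}

\begin{prob}
When both entropies are finite, are the dilations of the laws $\lambda_t$ the only cases of equality in Theorem \ref{entropy}(1) and (3)? What is the right form of these inequalities without compact support?
\end{prob}

\end{document}
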